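\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\Cl}{\mathcal C_n}
\newcommand{\HC}{\mathcal H_n}
\newcommand{\DA}{\ddot{\mathcal H}_n}
\newcommand{\AH}{\widehat{\mathcal H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bi}{\mathbf i}

\begin{document}

\title[Shifted hook positivity]{Shifted hook positivity in the spin invariant theory of the symmetric group}
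\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graded multiplicity of a simple spin module of $S_n$ in the tensor product of the polynomial algebra with an arbitrary spin module is a polynomial with nonnegative integer coefficients divided by the shifted hook product. The case of the basic spin module is due to Wan and Wang. The result comes from a freeness theorem for explicit commuting operators whose generating function is a BKP tau function. We also find the characters of all finite dimensional simple graded modules of the rational double affine Hecke--Clifford algebra, and a formula with positive numerator for the bi-graded multiplicities of Wan and Wang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V=\C^n$ be the permutation module of $S_n$, and write $S^*V=\C[y_1,\ldots,y_n]$. The Specht module $S^\la$ occurs in $S^*V$ with graded multiplicity $t^{n(\la)}/\prod_{(i,j)\in\la}(1-t^{h_{ij}})$, where $n(\la)=\sum_i(i-1)\la_i$ and the $h_{ij}$ are the hook lengths. A deeper fact is that this denominator survives tensoring with any module. The graded multiplicity of $S^\la$ in $S^\mu\otimes S^*V$ is
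\[
\frac{K_{\mu\la}(t,t)}{\prod_{(i,j)\in\la}(1-t^{h_{ij}})},
\]
where $K_{\mu\la}(q,t)$ is the Kostka--Macdonald polynomial, whose coefficients are nonnegative by Haiman \cite{Ha}. Gordon \cite{Go} showed that the $K_{\mu\la}(t,t)$ give the characters of the simple graded modules of the restricted rational Cherednik algebra.

\subsection{}
Spin representations of $S_n$ are conveniently treated as modules over the Hecke--Clifford superalgebra $\HC=\Cl\rtimes\C S_n$. Here $\Cl$ is the Clifford algebra on odd generators $c_1,\ldots,c_n$ with $c_i^2=1$. All modules are $\Z_2$-graded, and multiplicities disregard parity. The simple modules $D^\la$ are indexed by the strict partitions $\la$ of $n$, and $D^{(n)}=\Cl$ is the basic spin module. If $F$ is an $\HC$-module, so is $F\otimes S^*V$, with $\Cl$ acting on $F$ and $S_n$ acting diagonally.

Let $\la^*$ be the shifted diagram of $\la$, with shifted hook lengths $h^*_{ij}$. Let $\ell(\la)$ be the length of $\la$, let $\delta(\la)\in\{0,1\}$ be the parity of $\ell(\la)$, and put
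\[
H^*_\la(t)=\prod_{(i,j)\in\la^*}(1-t^{h^*_{ij}}).
\]
Wan and Wang \cite[Theorem A]{WW1} proved that $D^\la$ occurs in $\Cl\otimes S^*V$ with graded multiplicity
\begin{equation}\label{eq:WW}
2^{-\frac{\ell(\la)+\delta(\la)}2}\,\frac{t^{n(\la)}\prod_{(i,j)\in\la^*}(1+t^{j-i})}{H^*_\la(t)};
\end{equation}
the underlying specialization of Schur $Q$-functions is also in Rosengren \cite{R}. Later work introduced spin Kostka and spin Macdonald polynomials \cite{WW3,WW2} and treated other Weyl groups \cite{BW}. Those results concern the basic spin module tensored with an ordinary module.

\subsection{}
Our main result replaces $\Cl$ in \eqref{eq:WW} by an arbitrary module. For a symmetric function $f$, let $f[X/(1-t)]$ be its image under $p_k\mapsto p_k/(1-t^k)$.

\begin{thma}
Let $\la$ be a strict partition of $n$, and let $F$ be any finite dimensional $\HC$-module. The graded multiplicity of $D^\la$ in $F\otimes S^*V$ is
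\[
\frac{K_{\la,F}(t)}{H^*_\la(t)},\qquad\text{with } K_{\la,F}(t)\in\Z_{\ge0}[t].
\]
We have $K_{\la,F}(1)=2^{-\frac{\ell(\la)+\delta(\la)}2}\dim F$, and $K_{\la,F}(t)=t^{N}K_{\la,F}(t^{-1})$ for $N=\sum(h^*_{ij}-1)$. In terms of Schur $Q$-functions,
\begin{equation}\label{eq:Qpos}
H^*_\la(t)\,Q_\la\Big[\frac X{1-t}\Big]\in\sum_\mu\Z_{\ge0}[t]\,Q_\mu .
\end{equation}
\end{thma}

\subsection{}
The shifted hook lengths turn out to be the degrees of certain operators. For $I\subseteq[n]=\{1,\ldots,n\}$, put $y_I=\prod_{i\in I}y_i$, and let $\mathcal H_I\cong\mathcal H_{|I|}$ be generated by the $c_i$ $(i\in I)$ and the permutations of $I$. For a strict partition $\mu$ of $|I|$, let $e^\mu_I$ be the central idempotent of $\mathcal H_I$ attached to $D^\mu$. Define an operator of degree $n-|\mu|$ on $F\otimes S^*V$ by
\[
\beta_\mu(v\otimes f)=\sum_{|I|=|\mu|}e^\mu_Iv\otimes y_{[n]\setminus I}\,f .
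\]
Let $\Br(\la)$ be the set of strict partitions obtained from $\la$ by deleting one part, deleting two parts, or replacing one part by a smaller positive integer which is not a part.

\begin{thmb}
The operators $\beta_\mu$ commute with each other and with $\HC$. On $D^\la\otimes S^*V$ they generate a polynomial algebra $B_\la$, with free generators $\beta_\nu$ for $\nu\in\Br(\la)$, whose degrees are the shifted hook lengths of $\la$. The algebra $B_\la$ contains $(S^*V)^{S_n}$, and $D^\la\otimes S^*V$ is a free $B_\la$-module of finite rank.
\end{thmb}

Write $\Delta_\la=D^\la\otimes S^*V$ and $L_\la=\Delta_\la/B_\la^+\Delta_\la$, where $B_\la^+$ is the ideal of positive degree. Both are graded modules over Wang's rational double affine Hecke--Clifford algebra $\DA$ \cite{W}, recalled in Section~\ref{sec:tau}. We obtain the spin counterpart of Gordon's theorem.

\begin{thmc}
The graded $\DA$-modules $L_\la$ are simple and pairwise non-isomorphic. Up to shifts, they are all the finite dimensional simple graded $\DA$-modules. The graded characteristic and the dimension of $L_\la$ are
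\begin{equation}\label{eq:chL}
\ch_tL_\la=2^{-\lfloor\ell(\la)/2\rfloor}H^*_\la(t)\,Q_\la\Big[\frac X{1-t}\Big],\qquad
\dim L_\la=2^{n-\lfloor\ell(\la)/2\rfloor}\,n!.
\end{equation}
\end{thmc}

\subsection{}
By \cite[Theorem C]{WW1}, the bi-graded multiplicity of $D^\la$ in $\Cl\otimes S^*V\otimes\wedge^*V$ is $2^{-\frac{\ell(\la)+\delta(\la)}2}Q_\la(t^\bullet;st^\bullet)$, where $at^\bullet$ denotes the variables $a,at,at^2,\ldots$. That paper asks for an explicit formula for this specialization. Put $(a;t)_k=\prod_{i=0}^{k-1}(1-at^i)$ and
\[
\psi(a)=\frac{1+a}{1-a},\qquad
q_r(a,b)=\sum_{k=0}^r\frac{(-1;t)_k(-1;t)_{r-k}}{(t;t)_k(t;t)_{r-k}}\,a^kb^{r-k}.
\]

\begin{thmd}
For a strict partition $\la$ of length $\ell$, we have
\begin{equation}\label{eq:det}
Q_\la(t^\bullet;st^\bullet)=\prod_{1\le i<j\le\ell}\frac{\psi(st^{\ell+1-i-j})}{1-t^{\la_i+\la_j}}\cdot
\det_{1\le i,j\le\ell}\Big(q_{\la_i}(t^{j-1},st^{\ell-j})\Big).
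\end{equation}
Moreover $H^*_\la(t)Q_\la(t^\bullet;st^\bullet)=(1+s)N_\la(s,t)$ with $N_\la\in\Z_{\ge0}[s,t]$, and the coefficient of each power of $t$ in $N_\la$ is symmetric and unimodal in $s$.
\end{thmd}

The new part of Theorem D is the positivity. Rosengren \cite{R} gave determinant formulas for the values at $s=-t^m$, which determine a polynomial in $s$, so \eqref{eq:det} should be regarded as a form of his result. We include a short direct proof. There is no factorization into terms linear in $s$ in general (Example~\ref{ex:3}). Our proof of positivity is algebraic, and we do not have a tableau statistic for $K_{\la,F}$ or $N_\la$.

\subsection{}
Several ideas are adapted from the linear case. Freeness over a polynomial algebra with hook degrees appears there in the work of Mukhin, Tarasov and Varchenko \cite{MTV} and of Bellamy \cite{Be}. The $\beta_\mu$ are spin analogues of the universal Pl\"ucker coordinates of Karp and Purbhoo \cite{KP}, whose generating function solves the KP hierarchy; see also \cite{ALTZ}. Our tau function is modelled on that of the Calogero--Moser system \cite{Wi,EG}. The arguments of \cite{Go,Be} use the smoothness of Calogero--Moser space. We do not use a counterpart of this, and construct the central elements we need directly.

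Section~\ref{sec:prelim} collects background. The tau function is built in Section~\ref{sec:tau}, and Theorems A and B are deduced in Section~\ref{sec:mult}. Theorems C and D are proved in Sections~\ref{sec:simple} and~\ref{sec:bigraded}.

\section{Schur $Q$-functions and the BKP equation}\label{sec:prelim}

In this section we fix notation and extract the one consequence of the BKP equation that we need.

\subsection{Bars and shifted hooks}
We identify a strict partition with its set of parts, and write $d(\la,\mu)$ for the cardinality of the symmetric difference $\la\sd\mu$. From the definition,
\begin{equation}\label{eq:bar}
\Br(\la)=\{\nu:\ \nu\ne\la,\ |\nu|\le|\la|,\ d(\la,\nu)\le2\}.
\end{equation}
The shifted hook lengths in row $i$ of $\la^*$ are the numbers $\la_i+\la_j$ with $j>i$, together with the numbers $\la_i-b$ where $0\le b<\la_i$ is not a part of $\la$ \cite[III.8, Ex.~12]{Mac}. Hence the numbers $|\la|-|\nu|$, for $\nu\in\Br(\la)$, are exactly the $|\la|$ shifted hook lengths. We put $g^\la=|\la|!/\prod h^*_{ij}$.

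\subsection{The characteristic map}
The $Q_\mu$ form a basis of $\Gamma=\C[p_1,p_3,p_5,\ldots]$, and a $\Z$-basis of $\Z[q_1,q_2,\ldots]$, where $q_r=Q_{(r)}$. For the form $\langle Q_\la,Q_\mu\rangle=2^{\ell(\la)}\delta_{\la\mu}$, the monomials in the $p_k$ are orthogonal and $\langle p_1^n,p_1^n\rangle=2^{-n}n!$. See \cite[III.8]{Mac}.

For a permutation $\sigma$, let $p_\sigma$ be the product of the $p_k$ over its cycle lengths $k$. The characteristic of an $\HC$-module $F$ is
\[
\ch F=\frac1{n!}\sum_\sigma\tr(\sigma,F)\,p_\sigma,
\]
summed over the $\sigma\in S_n$ all of whose cycles have odd length. We have (see \cite[\S3]{WW2})
\begin{equation}\label{eq:chD}
\ch D^\la=2^{-\lfloor\ell(\la)/2\rfloor}Q_\la,\qquad\dim D^\la=2^{n-\lfloor\ell(\la)/2\rfloor}g^\la .
\end{equation}
So the multiplicity of $D^\la$ in $F$ is $2^{-\delta(\la)}\langle\ch D^\la,\ch F\rangle$. For a graded module put $\ch_tM=\sum_jt^j\ch M_j$. The graded trace of $\sigma$ on $S^*V$ is $\prod_k(1-t^k)^{-1}$, over the cycle lengths $k$, whence
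\begin{equation}\label{eq:pleth}
\ch_t(F\otimes S^*V)=(\ch F)[X/(1-t)].
\end{equation}

\subsection{The BKP equation}
Put $\xi(u)=\sum_{k\text{ odd}}\frac2kp_ku^k$. For $\tau\in\Gamma$, let $\tau(p\pm[u^{-1}])$ be the result of substituting $p_k\pm u^{-k}$ for $p_k$. Define operators $\phi_m$ on $\Gamma$ by
\[
\sum_{m\in\Z}u^m\phi_m\tau=e^{\xi(u)}\tau(p-[u^{-1}]).
\]
Then $\phi_m\phi_k+\phi_k\phi_m=2(-1)^m\delta_{m,-k}$ and $Q_\mu=\phi_{\mu_1}\cdots\phi_{\mu_\ell}1$ \cite{Ji}. Also $\phi_01=1$, and $\phi_{-m}1=0$ for $m>0$. It follows that $\phi_0Q_\mu=(-1)^{\ell(\mu)}Q_\mu$. For $m>0$ it follows that
\begin{align*}
\phi_mQ_\mu&=\pm Q_{\mu\sd m},&\phi_{-m}Q_\mu&=0&&\text{if }m\notin\mu,\\
\phi_mQ_\mu&=0,&\phi_{-m}Q_\mu&=\pm2Q_{\mu\sd m}&&\text{if }m\in\mu.
\end{align*}

Let $\tau=\sum_\mu b_\mu Q_\mu$ be a formal sum with coefficients in a commutative $\C$-algebra. Let $\tilde p$ be a second set of variables, with corresponding series $\tilde\xi$. Following \cite{DJKM}, we call $\tau$ a \emph{BKP tau function} if
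\begin{equation}\label{eq:BKP}
[u^0]\;e^{\xi(u)-\tilde\xi(u)}\,\tau(p-[u^{-1}])\,\tau(\tilde p+[u^{-1}])=\tau(p)\,\tau(\tilde p),
\end{equation}
where $[u^0]$ is the constant term. Equivalently, $\sum_m(-1)^m\phi_m\tau\otimes\phi_{-m}\tau=\tau\otimes\tau$. The next lemma is the familiar description of coordinates on a Schubert cell of pure spinors.

\begin{lem}\label{lem:plucker}
Let $\tau=\sum b_\mu Q_\mu$ be a BKP tau function. Suppose that $b_\la$ is a nonzero complex number and that $b_\mu=0$ for $|\mu|>|\la|$. Then every $b_\mu$ is a polynomial in the $b_\nu$ with $\nu\in\Br(\la)$.
\end{lem}

\begin{proof}
The coefficient of $Q_\alpha\otimes Q_\gamma$ in the BKP equation gives
\begin{equation}\label{eq:plucker}
\sum_{m\in\alpha\sd\gamma}\pm\,b_{\alpha\sd m}\,b_{\gamma\sd m}=
\begin{cases}b_\alpha b_\gamma,&d(\alpha,\gamma)\text{ odd},\\0,&d(\alpha,\gamma)\text{ even}.\end{cases}
\end{equation}
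We use induction on $d=d(\la,\mu)$. The cases $d\le2$ follow from \eqref{eq:bar}. For odd $d\ge3$, take $(\alpha,\gamma)=(\la,\mu)$. This expresses $b_\la b_\mu$ through coefficients at distances $1$ and $d-1$ from $\la$. For even $d\ge4$, choose $k\in\la\sd\mu$ and take $(\alpha,\gamma)=(\la\sd k,\mu\sd k)$. The term $m=k$ is $\pm b_\la b_\mu$, and the other terms involve only the distances $2$ and $d-2$.
\end{proof}

\section{A central tau function}\label{sec:tau}

We now construct a BKP tau function whose coefficients lie in the center of $\DA$.

\subsection{The algebra $\DA$}
Let $s_{ik}$ be the transposition of $i$ and $k$, and put
\[
R_{ik}=(1-c_ic_k)s_{ik}=s_{ik}+c_ks_{ik}c_k .
\]
The algebra $\DA$ of \cite{W}, with parameter $1$, is generated by $\HC$ and two commuting families of even elements, $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$. Each family is permuted by $S_n$. The element $c_i$ anticommutes with $x_i$, and commutes with the other $x_k$ and with all $y_k$. Finally,
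\[
[y_k,x_i]=R_{ik}\quad(k\ne i),\qquad[y_i,x_i]=-\sum_{k\ne i}R_{ik}.
\]
We grade $\DA$ by $\deg y_i=1$, $\deg x_i=-1$ and $\deg\HC=0$.

We use the following facts from \cite[\S2]{W}. Multiplication $\C[x]\otimes\HC\otimes\C[y]\to\DA$ is bijective. Symmetric polynomials in the $y_i$, and symmetric polynomials in the $x_i^2$, are central. For an $\HC$-module $F$, the $\DA$-module induced from $F$ with all $x_i$ acting by zero is $F\otimes S^*V$, where $y_i$ acts by multiplication and
\begin{equation}\label{eq:dunkl}
x_i(v\otimes f)=\sum_{k\ne i}R_{ik}v\otimes\frac{f-s_{ik}f}{y_i-y_k}.
\end{equation}

\subsection{Localization}
The element $\prod_{i\ne k}(x_i^2-x_k^2)$ is central and is not a zero divisor. Let $\mathcal A\supset\DA$ and $\mathcal K\supset\C[x]$ be the algebras obtained by inverting it. Then $\mathcal A$ is a free left $\mathcal K$-module on the elements $y^\alpha g$, where $g$ runs over the basis $c_J\sigma$ of $\HC$. Here $c_J$ is the ordered product of the $c_j$ with $j\in J$. Define
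\[
r_{ik}=\frac1{x_i-x_k}s_{ik}-\frac1{x_i+x_k}c_ic_ks_{ik},\qquad
\rho_i=\sum_{k\ne i}r_{ik},\qquad\eta_i=y_i-\rho_i,
\]
and put $\wp(a,b)=(a-b)^{-2}+(a+b)^{-2}$.

\begin{lem}\label{lem:eta}
We have $r_{ki}=-r_{ik}$ and $r_{ik}r_{ki}=\wp(x_i,x_k)$. The $\eta_i$ commute with each other and with all $x_k$ and $c_k$, and are permuted by $S_n$. Moreover $\mathcal A=\bigoplus_g\mathcal K[\eta]\,g$, and the polynomial ring $\mathcal K[\eta]$ is the centralizer of the $x_k$.
\end{lem}

\begin{proof}
The antisymmetry is clear. The involutions $s_{ik}$ and $c_ic_ks_{ik}$ anticommute, and they send $(x_i,x_k)$ to $(x_k,x_i)$ and $(-x_k,-x_i)$ respectively. This gives
\[
r_{ik}^2=-\wp(x_i,x_k),\qquad[r_{ik},x_k]=R_{ki},\qquad[r_{ik},x_i]=-R_{ik}.
\]
So $\eta_i$ commutes with all $x_k$. Conjugation by $c_i$ or $c_k$ interchanges the two terms of $r_{ik}$, so $\eta_i$ commutes with $\Cl$. The $S_n$-equivariance is clear.

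For $i\ne j$ we get $[\eta_i,\rho_j]=(\eta_i-\eta_j)r_{ji}$ and $[\rho_i,\eta_j]=(\eta_i-\eta_j)r_{ij}$, and these cancel. Thus $[y_i,y_j]=0$ gives $[\eta_i,\eta_j]=-[\rho_i,\rho_j]\in\bigoplus_g\mathcal Kg$. Each $g\ne1$ acts on the $x_k$ by a nontrivial signed permutation. Since $[\eta_i,\eta_j]$ commutes with all $x_k$, it equals its component at $g=1$. Only $[r_{ij},r_{ji}]=0$ can contribute to this component, so $[\eta_i,\eta_j]=0$.

Filtering by the degree in $y$ shows that the $\eta^\alpha g$ form a $\mathcal K$-basis of $\mathcal A$. The description of the centralizer follows, again because $g\ne1$ moves some $x_k$.
\end{proof}

\subsection{The element $T$}
The derivative $\xi'(u)=2\sum_{k\text{ odd}}p_ku^{k-1}$ is even in $u$. We define
\begin{equation}\label{eq:T}
T=\prod_{i=1}^n\big(y_i+\xi'(x_i)\big)=\sum_\mu b_\mu Q_\mu,\qquad b_\mu\in\DA.
\end{equation}
For $I\subseteq[n]$ and commuting variables $\theta=(\theta_i)$, let
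\[
M_I(\theta)=\sum_\pi\ \prod_{\{i,j\}\in\pi}\wp(x_i,x_j)\prod_{k\in I\text{ unmatched}}\theta_k,
\]
summed over the partial matchings $\pi$ of $I$. Write $M=M_{[n]}$.

\begin{prop}\label{prop:central}
The factors of $T$ commute, and the $b_\mu$ are even and central. In $\mathcal A$ we have $T=M(\theta)$, where $\theta_i=\eta_i+\xi'(x_i)$.
\end{prop}

\begin{proof}
Let $P$ be an even polynomial and put $P_i=P(x_i)$. For $i\ne j$,
\[
[y_i+P_i,\,y_j+P_j]=[r_{ij},P_j]+[P_i,r_{ji}]=(P_i-P_j)(r_{ij}+r_{ji})=0 .
\]
The elements $y_i+P_i$ clearly satisfy the remaining relations of the $y_i$. So $y_i\mapsto y_i+P_i$ defines an automorphism of $\DA$ fixing $\HC$ and the $x_i$; its inverse is given by $-P$. It sends the central element $y_1\cdots y_n$ to $\prod(y_i+P_i)$. As $P$ is arbitrary, all coefficients of $T$ are central.

By Lemma~\ref{lem:eta}, $T=\prod_i(\theta_i+\rho_i)$ therefore equals its component at $g=1$. Expand the product by choosing, for each $i$, either $\theta_i$ or one $r_{ik}$, and in the second case draw an edge from $i$ to $k$. A term can contribute only if, in each connected component of this graph, the transpositions have product $1$.

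A component with $m$ vertices has at most $m$ edges. Multiply its transpositions one at a time. Each changes the number of cycles by $\pm1$, and the $m-1$ of them which join previously unconnected vertices lower it. So the product can be $1$ only if there are at least $2m-2$ edges, which forces $m\le2$. A component is thus either a single vertex, contributing $\theta_k$, or a double edge, contributing $r_{ij}r_{ji}=\wp(x_i,x_j)$. Factors from different components commute, and the formula follows.
\end{proof}

\begin{prop}\label{prop:BKP}
$T$ is a BKP tau function.
\end{prop}

\begin{proof}
We work over the fraction field of $\mathcal K[\eta]$. Substituting $p_k\pm u^{-k}$ for $p_k$ changes $\theta_i$ to $\theta_i\pm f_i(u)$, where
\[
f_i(u)=\frac1{u-x_i}+\frac1{u+x_i}
\]
is expanded at $u=\infty$. Put $\tilde\theta_i=\eta_i+\tilde\xi'(x_i)$ and
\[
\Phi(u)=u^{-1}e^{\xi(u)-\tilde\xi(u)}\,M\big(\theta-f(u)\big)\,M\big(\tilde\theta+f(u)\big).
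\]
The coefficient in $\Phi$ of each monomial in $p,\tilde p$ is a rational function of $u$, with finite poles only at $0$ and the $\pm x_i$. The left side of \eqref{eq:BKP} is the sum of the residues at these poles. Since $f(0)=0$, the residue at $0$ is $T(p)T(\tilde p)$.

It remains to show that the other residues vanish. As $M$ is symmetric in the indices and all the data are even in each $x_i$, it suffices to treat $u=x_1$. Let $I=\{2,\ldots,n\}$. Then
\[
M=\theta_1M_I+\sum_{j\in I}\wp(x_1,x_j)\frac{\partial M_I}{\partial\theta_j},\qquad f_j'(u)=-\wp(u,x_j).
\]
The function $h(u)=M_I(\theta-f(u))$ is regular at $x_1$. With $u=x_1+\epsilon$, the two identities give
\begin{align*}
M(\theta-f(u))&=(\theta_1-f_1(u))\,h(u)+h'(x_1)+O(\epsilon)\\
&=h(x_1)\Big(-\frac1\epsilon+\theta_1-\frac1{2x_1}\Big)+O(\epsilon).
\end{align*}
In the same way, with $\tilde h(u)=M_I(\tilde\theta+f(u))$,
\[
M(\tilde\theta+f(u))=\tilde h(x_1)\Big(\frac1\epsilon+\tilde\theta_1+\frac1{2x_1}\Big)+O(\epsilon).
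\]
The product of the two is $h(x_1)\tilde h(x_1)(-\epsilon^{-2}+\kappa\epsilon^{-1})+O(1)$, where $\kappa=\theta_1-\tilde\theta_1-x_1^{-1}$. The logarithmic derivative of $u^{-1}e^{\xi(u)-\tilde\xi(u)}$ at $x_1$ is also $\kappa$. Hence the residue of $\Phi$ at $x_1$ is zero.
\end{proof}

\section{The graded multiplicity in $F\otimes S^*V$}\label{sec:mult}

Here we compute the action of $T$ on induced modules, and derive Theorems B and A.

\subsection{The action of $T$}

\begin{prop}\label{prop:action}
The element $b_\mu$ acts on $F\otimes S^*V$ as $\frac{|\mu|!}{g^\mu}\beta_\mu$. In particular, it acts by zero if $|\mu|>n$.
\end{prop}

\begin{proof}
Since $T$ commutes with the $y_i$, it is enough to compute $T(v\otimes1)$. For $j\notin J$, formula \eqref{eq:dunkl} reads
\[
x_j(v\otimes y_J)=-\sum_{k\in J}R_{jk}v\otimes y_{J\setminus k}.
\]
Apply the factors $y_j+\xi'(x_j)$ in the order $j=n,\ldots,1$. When the $j$th factor is reached, only monomials $y_J$ with $J\subseteq\{j+1,\ldots,n\}$ are present. The term $y_j$ adjoins $j$ to $J$. The term $2p_{m+1}x_j^m$, with $m\ge0$ even, removes distinct elements $k_1,\ldots,k_m$ from $J$ in all possible orders, and multiplies the first tensor factor by $2p_{m+1}R_{jk_m}\cdots R_{jk_1}$. Now $c_k$ commutes with both summands of $R_{jk'}$ when $k\ne j,k'$. Therefore
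\[
R_{jk_m}\cdots R_{jk_1}=\sum_{S\subseteq\{k_1,\ldots,k_m\}}c_S\,(j\;k_1\cdots k_m)\,c_S^{-1}.
\]
Each cycle of odd length arises exactly once, from its smallest entry $j$. We conclude that
\[
T(v\otimes1)=\sum_{I\subseteq[n]}\omega_Iv\otimes y_{[n]\setminus I},\qquad
\omega_I=\sum_\sigma2^{\ell(\sigma)}p_\sigma\sum_Sc_S\,\sigma\,c_S^{-1}.
\]
Here $\sigma$ runs over the permutations of $I$ with all cycles of odd length, and $\ell(\sigma)$ is the number of cycles. The set $S$ runs over the $2^{|I|-\ell(\sigma)}$ subsets of $I$ containing the minimum of no cycle.

The part of $T$ of degree $n$ in $\Gamma$ acts on $F\otimes1$ as $\omega_{[n]}$. So the coefficients of $\omega_{[n]}$ are even and central in $\HC$, and act on each $D^\mu$ by scalars. The trace of $\omega_{[n]}$ on $D^\mu$ is $2^nn!\ch D^\mu$. By \eqref{eq:chD}, the scalar is $\frac{n!}{g^\mu}Q_\mu$. Applying this in rank $|I|$ gives $\omega_I=\sum_{|\mu|=|I|}\frac{|\mu|!}{g^\mu}Q_\mu e^\mu_I$, as required.
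\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
The commutation statements follow from Propositions~\ref{prop:central} and~\ref{prop:action}. On $\Delta_\la$ we have $\beta_\la=1$, and $\beta_\mu=0$ for $|\mu|>n$. By Proposition~\ref{prop:BKP} and Lemma~\ref{lem:plucker}, $B_\la$ is generated by the $n$ operators $\beta_\nu$ with $\nu\in\Br(\la)$. Their degrees $n-|\nu|$ are the shifted hook lengths. Also $\sum_{|\mu|=n-k}\beta_\mu$ is multiplication by the elementary symmetric polynomial $e_k(y)$. So $B_\la$ contains $(S^*V)^{S_n}$.

Let $\widetilde B$ be a graded polynomial ring in $n$ variables of these degrees, acting on $\Delta_\la$ through the $\beta_\nu$. Choose homogeneous lifts of $e_1(y),\ldots,e_n(y)$ to $\widetilde B$. The module $\Delta_\la$ is free of finite rank over $(S^*V)^{S_n}$. So it is finitely generated over $\widetilde B$, and the lifts form a regular sequence on it. Thus $\Delta_\la$ has depth $n$, and it is a free $\widetilde B$-module by the graded Auslander--Buchsbaum formula. In particular $\widetilde B$ acts faithfully, so $\widetilde B=B_\la$.
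\end{proof}

\begin{example}
Let $\la=(3,1)$. Then $\Br(\la)=\{(3),(2,1),(1),\emptyset\}$, and the generators have degrees $1,1,3,4$. On $\Delta_\la$ we have
\[
e_1=\beta_{(3)}+\beta_{(2,1)},\qquad e_2=\beta_{(2)}=\tfrac32\beta_{(3)}\beta_{(2,1)},\qquad e_3=\beta_{(1)},\qquad e_4=\beta_\emptyset .
\]
The quadratic relation is the case $\alpha=(3,1)$, $\gamma=(2)$ of \eqref{eq:plucker}.
\end{example}

\subsection{Proof of Theorem A}

\begin{proof}
Since $\HC$ is semisimple, $B_\la^+\Delta_\la$ has a graded $\HC$-stable complement in $\Delta_\la$. By Theorem B we get $\Delta_\la\cong B_\la\otimes L_\la$ as graded $\HC$-modules, with $L_\la$ finite dimensional. So \eqref{eq:pleth} gives
\begin{equation}\label{eq:L}
\ch_tL_\la=H^*_\la(t)\,(\ch D^\la)[X/(1-t)].
\end{equation}
This is the first formula of \eqref{eq:chL}. It shows that the left side of \eqref{eq:Qpos} is a combination of the $Q_\mu$ whose coefficients are polynomials with nonnegative coefficients. They are integral, because the substitution sends $\sum_rq_ru^r$ to $\prod_{k\ge0}\sum_rq_r(t^ku)^r$.

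The substitution is diagonal on the monomials in the $p_k$, hence self-adjoint. So the graded multiplicity of $D^\la$ in $F\otimes S^*V$ is
\[
2^{-\delta(\la)}\big\langle\ch D^\la,(\ch F)[X/(1-t)]\big\rangle=\frac{2^{-\delta(\la)}\langle\ch_tL_\la,\ch F\rangle}{H^*_\la(t)}.
\]
The numerator $K_{\la,F}(t)$ is a polynomial with nonnegative coefficients. They are integers, since the multiplicities are.

At $t=1$ only the monomial $p_1^n$ survives in \eqref{eq:L}, and we get $2^{n-\lfloor\ell(\la)/2\rfloor}p_1^n$. This gives both $\dim L_\la$ and $K_{\la,F}(1)$. Finally, a partition of $n$ into odd parts has length congruent to $n$ modulo $2$. Hence replacing $t$ by $t^{-1}$ multiplies $Q_\la[X/(1-t)]$ by $(-t)^n$. It multiplies $H^*_\la(t)$ by $(-1)^nt^{-N-n}$, and the symmetry of $K_{\la,F}$ follows.
\end{proof}

\begin{example}
A computation with power sums gives
\begin{align*}
H^*_{(2,1)}(t)\,Q_{(2,1)}[X/(1-t)]&=(1+t^3)\,Q_{(2,1)}+2(t+t^2)\,Q_{(3)},\\
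H^*_{(3,1)}(t)\,Q_{(3,1)}[X/(1-t)]&=(1+t+t^2+t^3)\big((1+t^2)\,Q_{(3,1)}+2t\,Q_{(4)}\big).
\end{align*}
In the first line the factor $1+t$ can be cancelled from both sides, but positivity is then lost. So Theorem A is not just a statement about the poles of the multiplicities.
\end{example}

Let $\C S_n^-$ be the spin group algebra, with simple modules $D^\la_-$.

\begin{cor}
For every finite dimensional $\C S_n^-$-module $E$, the graded multiplicity of $D^\la_-$ in $E\otimes S^*V$ lies in $H^*_\la(t)^{-1}\,\Z_{\ge0}[t]$.
\end{cor}

\begin{proof}
We may take $E=D^\mu_-$. Let $U$ be the simple $\Cl$-module. The exact functor $\operatorname{Hom}_{\Cl}(U,-)$ sends each $D^\mu$ to one or two copies of $D^\mu_-$, and it commutes with tensoring by $S_n$-modules. See \cite[\S3]{WW1}, where the proof of the tensor identity applies with any $\HC$-module in place of $\Cl$. So the multiplicity is a positive rational multiple of the one in Theorem A for $F=D^\mu$. It also has integer coefficients.
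\end{proof}

\section{The simple graded $\DA$-modules}\label{sec:simple}

To prove that $L_\la$ is simple, we show that one of its weight spaces is as small as it can be.

\subsection{Weight spaces}
Let $J_i=\sum_{k<i}R_{ik}$ be the Jucys--Murphy elements, and put $z_i=y_ix_i+J_i$. By \cite[\S2]{W} the $z_i$ commute, and together with $\HC$ they generate a copy of the degenerate affine Hecke--Clifford algebra $\AH_n$, in degree $0$. For $\bi\in\Z_{\ge0}^n$ and a module $N$, let $N[\bi]$ be the joint generalized eigenspace of the $z_k^2$ with eigenvalues $i_k(i_k+1)$. We need three known facts.

\begin{enumerate}
\item The joint eigenvalues of the $J_k^2$ on $D^\la$ are of the form $(i_k(i_k+1))_k$, where $\bi$ is an arrangement of the contents $j-i$ of the cells $(i,j)\in\la^*$ \cite{Naz}, \cite[\S7]{WW2}.
\item Let $\mathcal P$ be generated by the $c_k$ and $z_k$. Then $\AH_n=\bigoplus_{\sigma\in S_n}\sigma\mathcal P$. For a finite dimensional $\mathcal P$-module $N$, we have $\dim(\operatorname{ind}N)[\bi]=\sum_{\sigma\in S_n}\dim N[\sigma\bi]$ \cite[Chapter 16]{Kle}.
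\item Let $\bi=(0^{d_0},1^{d_1},\ldots)$ be weakly increasing. For a finite dimensional $\AH_n$-module $N$, the space $N[\bi]$ is a module over $\AH_{d_0}\otimes\AH_{d_1}\otimes\cdots$. This algebra has a unique simple module of weight $\bi$, of dimension $2^{n-\lfloor d_0/2\rfloor}\prod_kd_k!$. This is Kato's theorem for $\AH_n$ \cite[Chapter 16]{Kle}.
\end{enumerate}

\begin{lem}\label{lem:weight}
Let $\bi=(0^{d_0},1^{d_1},\ldots)$ list the contents of $\la^*$ in increasing order. Then $\dim L_\la[\bi]=2^{n-\lfloor d_0/2\rfloor}\prod_kd_k!$.
\end{lem}

\begin{proof}
By \eqref{eq:dunkl},
\[
z_i(v\otimes y^\alpha)=\sum_{k\ne i}R_{ik}v\otimes y_i\frac{y^\alpha-s_{ik}y^\alpha}{y_i-y_k}+\sum_{k<i}R_{ik}v\otimes s_{ik}y^\alpha .
\]
Order the $S_n$-orbits of monomials of a given degree lexicographically by their decreasing exponent vectors. The formula shows that the resulting filtration of $\Delta_\la$ is stable under $\AH_n$. If $\alpha$ is strictly decreasing, it also shows that, modulo lower orbits,
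\[
z_i(v\otimes y^\alpha)\equiv\sum_{k>i}R_{ik}v\otimes y^\alpha=w_0J_{n+1-i}w_0\,v\otimes y^\alpha,
\]
where $w_0$ is the longest element of $S_n$. So the subquotient attached to the orbit of $\alpha$ is induced from the $\mathcal P$-module $D^\la\otimes y^\alpha$. By (1) and (2), its $\bi$-weight space accounts for the fraction $\prod_kd_k!/n!$ of its dimension.

As $t\to1^-$, the Hilbert series of $\Delta_\la$ has order $(1-t)^{-n}$, while monomials with a repeated exponent contribute $O((1-t)^{1-n})$. Hence the ratio of the Hilbert series of $\Delta_\la[\bi]$ and $\Delta_\la$ tends to $\prod_kd_k!/n!$.

On the other hand, $\Delta_\la[\bi]$ is a graded direct summand of the free $B_\la$-module $\Delta_\la$. It is therefore free, with fibre $L_\la[\bi]$. So the same ratio tends to $\dim L_\la[\bi]/\dim L_\la$. The lemma now follows from the formula for $\dim L_\la$ proved in Section~\ref{sec:mult}, since $d_0=\ell(\la)$.
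\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
The algebra $B_\la$ acts through central elements of $\DA$, so $L_\la$ is a graded $\DA$-module. The formulas \eqref{eq:chL} were proved in Section~\ref{sec:mult}.

A proper graded submodule of $\Delta_\mu$ vanishes in degree $0$. Hence $\Delta_\mu$ has a unique simple graded quotient $S_\mu$. Let $S$ be any finite dimensional simple graded module. Its lowest component is killed by the $x_i$ and contains some $D^\mu$, so $S$ is a shift of $S_\mu$. For $|\mu|=n$, the central element $b_\mu$ acts on $\Delta_\la$ by a nonzero scalar if $\mu=\la$, and by zero otherwise. So the $S_\mu$ are pairwise non-isomorphic, and all composition factors of $L_\la$ are shifts of $S_\la$.

If there are $m$ composition factors, then $\dim L_\la[\bi]=m\dim S_\la[\bi]$ for the weight $\bi$ of Lemma~\ref{lem:weight}. In particular $S_\la[\bi]\ne0$. By (3) and that lemma, $\dim S_\la[\bi]\ge\dim L_\la[\bi]$. Therefore $m=1$ and $L_\la=S_\la$.
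\end{proof}

The next corollary shows that the denominator $H^*_\la(t)$ is intrinsic to $\Delta_\la$.

\begin{cor}
The joint kernel of the operators \eqref{eq:dunkl} on $\Delta_\la$ is $B_\la(D^\la\otimes1)$. The algebra of even $\DA$-endomorphisms of $\Delta_\la$ is $B_\la$.
\end{cor}

\begin{proof}
The kernel contains $B_\la(D^\la\otimes1)\cong B_\la\otimes D^\la$. Since $L_\la$ is simple, the kernel on $L_\la$ is its degree $0$ part $D^\la$. By freeness, $\Delta_\la$ is filtered by shifts of $L_\la$ indexed by a homogeneous basis of $B_\la$. So in each degree the kernel is no larger than $B_\la\otimes D^\la$. Finally, an endomorphism of $\Delta_\la$ is the same as an $\HC$-map from $D^\la$ to the kernel.
\end{proof}

\section{The bi-graded multiplicity in $\Cl\otimes S^*V\otimes\wedge^*V$}\label{sec:bigraded}

\subsection{Contiguous relations}
By the $q$-binomial theorem,
\[
\sum_rq_r(a,b)u^r=\prod_{k\ge0}\psi(at^ku)\,\psi(bt^ku),
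\]
so $q_r(a,b)=q_r(at^\bullet;bt^\bullet)$. For $1\le j\le m$, define a function of $r\in\Z_{\ge0}$ by $E^m_j(r)=q_r(t^{j-1},st^{m-j})$. Write $w=t^r$.

\begin{lem}
We have
\begin{equation}\label{eq:contig}
wE^m_j=E^{m+2}_{j+1},\qquad(1-w)E^m_j=\psi(st^{m+1-2j})\big(E^{m+1}_j-E^{m+1}_{j+1}\big).
\end{equation}
For $r>k\ge0$ we have
\begin{equation}\label{eq:tworow}
(1-t^{r+k})\,Q_{(r,k)}(t^\bullet;st^\bullet)=\psi(s)\big(E^2_1(r)E^2_2(k)-E^2_2(r)E^2_1(k)\big).
\end{equation}
\end{lem}

\begin{proof}
The first identity is homogeneity. Recall that $Q_{(r,k)}$ is the coefficient of $u^rv^k$ in $\frac{u-v}{u+v}\sum q_iq_ju^iv^j$, expanded in powers of $v/u$. Pass to generating functions and divide out the common infinite products. The other two identities then become
\begin{gather*}
\psi(au)\psi(bu)-1=\psi(b/a)\big(\psi(au)-\psi(bu)\big),\\
\frac{u-v}{u+v}\big(\psi(u)\psi(su)\psi(v)\psi(sv)-1\big)=\psi(s)\big(\psi(u)\psi(sv)-\psi(su)\psi(v)\big).
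\end{gather*}
Both sides of the first equal $2(a+b)u/(1-au)(1-bu)$. Both sides of the second equal $2(1+s)(u-v)(1+suv)/(1-u)(1-su)(1-v)(1-sv)$.
\end{proof}

We also need a Pfaffian identity of the type found by Sundquist \cite{Su}:
\begin{equation}\label{eq:pf}
\operatorname{Pf}\Big(\frac{A_iB_j-A_jB_i}{1-w_iw_j}\Big)_{1\le i,j\le2m}=\pm\frac{\det W}{\prod_{i<j}(1-w_iw_j)}.
\end{equation}
Here the $i$th row of $W$ consists of $w_i^{m-1-k}(1-w_i)^{2k}A_i$ and $w_i^{m-1-k}(1-w_i)^{2k}B_i$, for $0\le k<m$.

To verify \eqref{eq:pf}, note that both sides are alternating in the indices, linear in each pair $(A_i,B_i)$, and of degree $m$ in the $A_i$. So it suffices to compare the coefficients of $A_1\cdots A_mB_{m+1}\cdots B_{2m}$. On the left we get, up to sign, the Cauchy determinant $\det\big((1-w_iw_j)^{-1}\big)_{i\le m<j}$. On the right we get two Vandermonde determinants in the variables $(1-w_i)^2/w_i$. The product formulas for these agree.

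\subsection{Proof of Theorem D}

\begin{proof}
Put $C_\ell=\prod_{1\le i<j\le\ell}\psi(st^{\ell+1-i-j})$. Then
\begin{equation}\label{eq:C}
C_{\ell+1}=C_\ell\prod_{j=1}^\ell\psi(st^{\ell+1-2j}),\qquad
C_{2k+2}=C_{2k}\prod_{|e|\le2k}\psi(st^e).
\end{equation}

First let $\ell=2m$, allowing $\la_\ell=0$. Apply \eqref{eq:tworow} and \eqref{eq:pf} to Schur's formula $Q_\la=\operatorname{Pf}(Q_{(\la_i,\la_j)})$, with $w_i=t^{\la_i}$, $A_i=E^2_1(\la_i)$ and $B_i=E^2_2(\la_i)$. By \eqref{eq:contig}, modulo the span of the $E^{2m}_j$ with $m-k<j\le m+k$, we have
\begin{align*}
w^{m-1-k}(1-w)^{2k}E^2_1&\equiv\prod_{e=1}^{2k}\psi(st^e)\cdot E^{2m}_{m-k},\\
w^{m-1-k}(1-w)^{2k}E^2_2&\equiv\prod_{e=1}^{2k}\psi(st^{-e})\cdot E^{2m}_{m+k+1}.
\end{align*}
Column operations and \eqref{eq:C} now give $\psi(s)^m\det W=\pm C_{2m}\det\big(E^{2m}_j(\la_i)\big)$. This is \eqref{eq:det} up to a sign independent of $s$. At $s=0$ the determinant is of Vandermonde type, and \eqref{eq:det} becomes the known formula \cite[Proposition 3.1]{R}
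\[
Q_\la(t^\bullet)=\prod_i\frac{(-1;t)_{\la_i}}{(t;t)_{\la_i}}\prod_{i<j}\frac{t^{\la_j}-t^{\la_i}}{1-t^{\la_i+\la_j}}.
\]
So the sign is $+$.

For odd $\ell$, apply the even case to $(\la_1,\ldots,\la_\ell,0)$. The last row of the determinant consists of ones. For $j=1,\ldots,\ell$ in turn, subtract column $j+1$ from column $j$. Then \eqref{eq:contig} and \eqref{eq:C} yield \eqref{eq:det}.

Finally, specialize \eqref{eq:Qpos} at $X=(1,s)$. We have $Q_\mu(1,s)=0$ if $\ell(\mu)>2$, and
\[
Q_{(k,l)}(1,s)=2^{\ell(\mu)}(1+s)(s^l+s^{l+1}+\cdots+s^{k-1})
\]
for $\mu=(k,l)$ with $k>l\ge0$. Since $k+l=n$, the last factor is symmetric and unimodal with center $(n-1)/2$. The assertions about $N_\la$ follow.
\end{proof}

\begin{example}\label{ex:3}
We have $N_{(2,1)}=4(1+t)(1+st)(s+t)$, whereas
\[
N_{(3)}=2(1+t)\big((1+t^2)(1+s^2)+(1+t)^2s\big).
\]
The quadratic factor has discriminant $-(1-t)^2(3+2t+3t^2)$ with respect to $s$, so it is irreducible over $\C(t)$. Thus the product \eqref{eq:WW} has no bi-graded refinement with factors linear in $s$, already for $\la=(3)$.
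\end{example}

\end{document}
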